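# Diffractive ρ production with a holographic wavefunction and no dipole model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the holographic wavefunction of the ρ meson can be tested against the HERA data without a model for the dipole cross-section. For massless quarks, the longitudinal and transverse forward amplitudes obey an exact differential equation in $Q^2$ in which the dipole cross-section does not appear. We also prove that the two amplitudes determine both the wavefunction and the dipole cross-section, with a version of this result for massive quarks. Applied to the H1 data, the equation disfavours the bare massless AdS/QCD wavefunction and agrees with wavefunctions that have additional end-point suppression.

## Introduction

We remove the dipole cross-section from the comparison between AdS/QCD and diffractive ρ electroproduction, $\gamma^*p\to\rho p$. Forshaw and Sandapen [1,2] found that the holographic wavefunction of Brodsky and de Téramond [3] accounts for the HERA data [4,5], and they searched a two-parameter family of wavefunctions for the best fit. Later calculations have used lighter quarks [6], a longitudinal mode from the 't Hooft equation [7], other wavefunctions [8] and evolved dipole amplitudes [9]. All of them need a model for the dipole cross-section, and the transverse wavefunction extracted from the data changes with that model [10].

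The closest analytic results give ratios of helicity amplitudes at large $Q^2$ for a constant gluon anomalous dimension [11,12]. Dipole-independent bounds are known for the inclusive structure functions [13]. The dipole amplitude can be inferred from ρ production if the wavefunction is assumed [14], and it is uniquely fixed by inclusive data in a simplified setting [15].

Here we derive a relation between the two ρ amplitudes that holds for every dipole cross-section and to all orders in $1/Q^2$. It is exact for massless quarks, and for massive quarks we obtain a relation at leading twist only. We then show that the amplitudes single out the wavefunction from an infinite-dimensional family, even when the dipole cross-section is unknown. Finally, we predict the growth of $R=\sigma_L/\sigma_T$ with $Q^2$ from the measured fall of $\sigma_L$ and the value of $R$ at one point.

## The holographic wavefunction and the forward amplitudes

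Let $x$ be the quark's momentum fraction and $b$ the size of the dipole. We write $u=x(1-x)$, $\zeta=\sqrt u\,b$ and

$$
q=\frac{Q^2}{2\kappa^2},\quad a=\frac{m_f^2}{2\kappa^2},\quad \omega=\frac{2\kappa^2}{M_\rho^2},\quad v=\frac{\kappa^2b^2}{2},\quad y=uv .
$$

For polarization $\lambda=L,T$, the scalar wavefunction is

$$
\phi_\lambda=N_\lambda X(u)\,e^{-y}. \tag{1}
$$

The family studied in [1] has

$$
X=u^\beta e^{-a/u}. \tag{2}
$$

AdS/QCD gives $\beta=1/2$ and $\omega=1$, and [1] takes $m_f=140$ MeV. The Boosted Gaussian has $\beta=1$. The 't Hooft mode of [7] is well approximated by $X=u^{1.01}$.

We use the spin structure of [1] and the QED photon wavefunction. Summed over helicities, their overlaps are

$$
uQ\,K_0(\epsilon b)\Big(1+\frac{m_f^2-\nabla^2}{M_\rho^2u}\Big)\phi_L ,\qquad
\frac{1}{2u}\Big[(1-2u)\,\partial_bK_0(\epsilon b)\,\partial_b\phi_T+m_f^2K_0(\epsilon b)\,\phi_T\Big],
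$$

up to a common constant, where $\epsilon^2=uQ^2+m_f^2$. The forward amplitude $A_\lambda$ is the integral of the overlap against the dipole cross-section $\hat\sigma$. As in [1,10], $\hat\sigma$ depends only on $b$ and on an energy variable, which we hold fixed as $Q^2$ varies.

Define $\ell=M_\rho A_L/Q$. Using $\nabla^2e^{-y}=2\kappa^2u(y-1)e^{-y}$, we find

$$
\ell=\frac{CM_\rho N_L}{\kappa^2}\int\! dv\,\hat\sigma\int\! dx\,X\,u\Big(1+\omega+\frac{\omega a}{u}-\omega y\Big)e^{-y}K_0\big(2\sqrt{(uq+a)v}\big), \tag{3}
$$

$$
A_T=CN_T\int\! dv\,\hat\sigma\int\! dx\,X\,e^{-y}\Big[\frac au-(1-2u)\,v\partial_v\Big]K_0\big(2\sqrt{(uq+a)v}\big), \tag{4}
$$

where $C$ is a known constant.

It is convenient to trade $N_T/N_L$ for the ratio $\nu$ of the vector decay constants computed from the transverse and longitudinal wavefunctions. Eqs. (6.24) and (6.25) of [10] give, in the present normalization,

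$$
\nu=\frac{\kappa^2N_T}{M_\rho N_L}\,
\frac{\int dx\,X\,[(1-2u)/u+a/u^2]}{\int dx\,X\,[1+\omega+\omega a/u]} . \tag{5}
$$

Rotational invariance requires $\nu=1$, which is the condition used in [11]. Ref. [1] instead normalizes each polarization to unit probability. That is impossible for $m_f=0$ and $\beta=1/2$, since the transverse norm then diverges logarithmically, although (3)–(5) remain finite. We keep $\nu$ general.

## An exact relation between the amplitudes

Let $D=q\partial_q$ and $\Delta=\partial_q\,q\,\partial_q$. Our first result is as follows.

*Let $m_f=0$ and $X=u^\beta$ with $\beta>0$. For any $\kappa$, any bounded $\hat\sigma$, real or complex, and all $Q^2>0$,*

$$
\big(\beta+1+D-q\partial_q^2\big)A_T=-\frac{\nu\beta}{\beta+1}\,D\big(\beta+2+D-\Delta\big)F , \tag{6}
$$

*where $F$ vanishes as $q\to\infty$ and satisfies*

$$
F-\frac{\omega}{1+\omega}\,\Delta F=\ell . \tag{7}
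$$

To prove this, set $\mathcal K=e^{-y}K_0(2\sqrt{qy})$. Bessel's equation reads $\Delta\mathcal K=y\mathcal K$. Since $K_0$ depends only on the product $qy$, it follows that at fixed $v$

$$
u\,\partial_u\mathcal K=(D-y)\mathcal K=(D-\Delta)\mathcal K . \tag{8}
$$

With $C'=C(1+\omega)M_\rho N_L/\kappa^2$, define

$$
F=C'\!\int\! dv\,\hat\sigma\!\int\! dx\,u^{\beta+1}\mathcal K,\qquad
G=C'\!\int\! dv\,\hat\sigma\!\int\! dx\,u^{\beta}(1-2u)\,\mathcal K .
$$

On changing variable from $v$ to $y$, one sees that these integrals and their $q$-derivatives converge absolutely for $\beta>0$, and that they vanish as $q\to\infty$. Replacing $y$ by $\Delta$ in (3) gives (7).

Integrating $\frac{d}{dx}[(1-2x)u^\beta]$ over $x$ gives $\int dx\,u^{\beta-1}(1-2u)=2(1+1/\beta)\int dx\,u^\beta$. With this, (4) and (5) become

$$
A_T=-\frac{\nu\beta}{2(\beta+1)}\,DG . \tag{9}
$$

Next we use $du/dx=1-2x$, $(1-2x)^2=1-4u$ and (8) to obtain

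$$
\frac{d}{dx}\Big[(1-2x)\,u^{\beta+1}\mathcal K\Big]
=-2u^{\beta+1}\mathcal K+(1-4u)\,u^\beta\,(\beta+1+D-\Delta)\,\mathcal K .
$$

The left-hand side integrates to zero at each $v$. The operator on the right contains neither $x$ nor $v$, so it can be taken outside both integrals. Hence $(\beta+1+D-\Delta)(G-2F)=2F$, that is,

$$
(\beta+1+D-\Delta)\,G=2(\beta+2+D-\Delta)\,F . \tag{10}
$$

Applying $D$, and using $D\Delta=q\partial_q^2D$ together with (9), gives (6). This completes the proof. Eq. (10) is an analogue, for the production amplitudes, of the Wandzura–Wilczek relations between Distribution Amplitudes [16].

Suppose $A_L$ is known above some $Q_0^2$. Then (7) fixes $F$ up to a multiple of $K_0\big(2\sqrt{(1+1/\omega)q}\big)$, which is exponentially small at large $Q$. Eq. (6) then fixes $A_T$ up to a multiple of the confluent hypergeometric function $U(\beta+1,0,q)\sim q^{-\beta-1}$. The other homogeneous solutions grow exponentially and are excluded. Two constants therefore replace the unknown function $\hat\sigma(b)$. The equations are the same for any target and energy, and they hold for the real and imaginary parts separately.

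As a check, take $\hat\sigma\propto b^{2\gamma}$ with $0\le\gamma<\beta$, for which the integrals still converge. At large $q$, (6) gives

$$
\frac{A_T}{\ell}=\frac{\nu\beta}{\beta+1}\,\frac{(1+\gamma)(\beta+1-\gamma)}{\beta-\gamma}. \tag{11}
$$

Put $\beta=\nu=1$ and $\gamma=1-\gamma_g$. In the leading-logarithm approximation, where $1+\gamma\to2$, we recover the result of [11], $R=(Q^2/M_\rho^2)\,\gamma_g^2/(1+\gamma_g)^2$.

For $m_f\neq0$ the integration by parts generates further powers of $a/u$, and we have not found a closed equation at finite $Q^2$. There is one at leading twist. For $Q^2\gg\kappa^2,m_f^2$ and $X$ given by (2), we may drop $y$ and replace $uq+a$ by $uq$ in (3) and (4). Then $\ell=(CM_\rho N_L/\kappa^2)P_L\Sigma$ and $A_T=CN_TP_T\Sigma$, where $\Sigma(q)=\int dv\,\hat\sigma K_0(2\sqrt{qv})$ and

$$
P_Lf=\int\! dx\,X\,(u+\omega u+\omega a)\,f(uq),\qquad
P_Tf=\int\! dx\,X\Big[\frac au-(1-2u)D\Big]f(uq).
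$$

Both operators are built from rescalings of $q$, so they commute. Therefore

$$
M_\rho N_L\,P_LA_T=\kappa^2N_T\,P_T\,\ell , \tag{12}
$$

and $\hat\sigma$ has again dropped out.

## The amplitudes determine the wavefunction

A good fit leaves open the possibility that a different wavefunction, combined with a different dipole cross-section, gives the same amplitudes. We now exclude this within the class (1), with $X$ an unknown function. The amplitudes are analytic for $Q^2>0$, so it is enough to know them on an interval.

*Let $m_f=0$. Suppose that, for some $\eta>0$, $0\le X\le{\rm const}\times u^\eta$ and $0\le\hat\sigma\le{\rm const}\times b^{2\eta}$. Suppose also that $X>0$ near $x=1/2$, and that $\hat\sigma$ is bounded with a non-zero limit as $b\to\infty$. Then $A_L$ and $A_T$ determine $\kappa$ and $N_T/N_L$, and they determine $X$ and $\hat\sigma$ up to normalization.*

To see this, change variable from $b$ to $\zeta$. Up to known constants,

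$$
\ell=\int\! d\zeta\,\zeta K_0(Q\zeta)\,N_L(1+\omega-\omega y)\,e^{-y}S_L,\qquad
A_T=-Q\partial_Q\!\int\! d\zeta\,\zeta K_0(Q\zeta)\,N_T\kappa^2e^{-y}S_T,
$$

where

$$
S_L=\int\! dx\,X\,\hat\sigma(\zeta/\sqrt u),\qquad S_T=\int\! dx\,X\,(1/u-2)\,\hat\sigma(\zeta/\sqrt u).
$$

The representation

$$
K_0(2\sqrt{AB})=\frac12\int_0^\infty\frac{ds}{s}\,e^{-sA-B/s} \tag{13}
$$

shows that each $\zeta$ integral is a composition of two Laplace transforms. The second integral vanishes as $Q\to\infty$, so it is fixed by $A_T$. Both integrands are therefore determined. Since $S_T$ tends to a positive constant, the Gaussian fall-off of the transverse integrand determines $\kappa$. We then know $N_LS_L$ and $N_TS_T$.

For $0<\gamma<\eta$, let $\mathcal M(\gamma)=\int dx\,Xu^{-\gamma}$ and $\tilde\sigma(\gamma)=\int db\,b^{-2\gamma-1}\hat\sigma>0$. The Mellin transforms $\int d\zeta\,\zeta^{-2\gamma-1}S_{L,T}$ equal $\tilde\sigma\mathcal M(\gamma)$ and $\tilde\sigma[\mathcal M(\gamma+1)-2\mathcal M(\gamma)]$. Dividing, we learn

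$$
\frac{N_T}{N_L}\left[\frac{\mathcal M(\gamma+1)}{\mathcal M(\gamma)}-2\right]. \tag{14}
$$

By analyticity this is known for all real $\gamma<\eta$. As $\gamma\to-\infty$, the weight $Xu^{-\gamma}$ concentrates at $u=1/4$ and the bracket tends to 2. This fixes $N_T/N_L$. The values at $\gamma=-1,-2,\dots$ then give every moment $\int dx\,Xu^n/\int dx\,X$, and moments on a bounded interval determine $X$. Finally $\tilde\sigma$, and hence $\hat\sigma$, follows from $S_L$.

The next result includes the massive wavefunction of [1].

*Fix $\kappa$, $N_T/N_L$ and a mass $0<m_f<\kappa/2$. Suppose that $X$ is bounded and real-analytic on $0<u\le1/4$, with $X(1/4)\ne0$, and that $\hat\sigma\geq0$ is bounded and non-zero. Then $A_L$ and $A_T$ determine $X$ and $\hat\sigma$ up to normalization.*

Scale $X$ so that $X(1/4)=1$ and absorb $N_L$ into $\hat\sigma$. Let $h(p)=\int dv\,\hat\sigma e^{-pv}$, which is analytic and positive for $p>0$. By (13), the amplitudes are known multiples of $\int ds\,s^{-1}e^{-sq}B_{L,T}(s)$, where

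$$
B_L=\int\! dx\,Xe^{-sa/u}\big[(u+\omega u+\omega a)\,h(p)+\omega u^2h'(p)\big],
$$

$$
B_T=\int\! dx\,Xe^{-sa/u}\Big[\frac au\,h(p)-\frac{u(1-2u)}{s}\,h'(p)\Big],
$$

and $p=(1+1/s)u$. Thus $B_L$ and $B_T$ are known.

We expand at large $s$ by Watson's lemma. It applies because $h(p)$ and $h'(p)$ are bounded by powers of $1/u$. Put $1/u=4+g/(as)$. After removing a common factor $e^{-4as}s^{-1/2}$, the leading measure is proportional to $g^{-1/2}e^{-g}dg$, and we denote its averages by $\langle\cdot\rangle$. Also

$$
u-\tfrac14=-\frac{g}{16as}+O(s^{-2}),\qquad p-\tfrac14=\frac{4a-g}{16as}+O(s^{-2}).
$$

Let $\delta X$ and $\delta h$ be the differences between two solutions. The leading term of $B_T$ gives $\delta h(1/4)=0$. Assume that the derivatives of $\delta X$ of order below $j$, and those of $\delta h$ of order up to $j$, vanish at $1/4$.

The $s^{-j}$ term of $\delta B_T$ is then a non-zero multiple of $\delta X^{(j)}(1/4)\,h(1/4)\langle g^j\rangle$, so $\delta X^{(j)}(1/4)=0$. Given this, the $s^{-j}$ term of $\delta B_L$ is a non-zero multiple of $\delta h^{(j+1)}(1/4)\,\langle(g-4a)^j\rangle$. Now

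$$
\langle(g-4a)^j\rangle=\sum_{i=0}^j\binom ji(-4a)^i\,\frac{\Gamma(j-i+\frac12)}{\Gamma(\frac12)} .
$$

The terms alternate in sign, and each is at most $8a=4m_f^2/\kappa^2<1$ times the preceding one in magnitude. The sum is therefore positive, and $\delta h^{(j+1)}(1/4)=0$. By induction and analyticity, $\delta X=\delta h=0$, and $h$ determines $\hat\sigma$.

Both proofs use analytic continuation, so they do not control the propagation of experimental errors. For the comparison with data we use the local equation (6).

## Comparison to the HERA data, Sum Rules and the lattice

We set $\omega=1$ and define

$$
n_L=-D\ln\ell,\qquad n_T=-D\ln A_T,\qquad k=-D\ln F,\qquad Y=\frac{\Delta F}{F}=\frac{k^2-Dk}{q}.
$$

The exponent $r=d\ln R/d\ln Q^2$ equals $1+2(n_T-n_L)$. Eq. (7) gives $n_L=k+DY/(2-Y)$, and (6) becomes

$$
\sqrt{\frac qR}\left[\beta+1-n_T-\frac{n_T^2+n_T-Dn_T}{q}\right]
=\frac{\nu\beta}{\beta+1}\,\frac{k(\beta+2-k-Y)+Dk+DY}{1-Y/2}. \tag{15}
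$$

This is exact for real amplitudes. In evaluating it we neglect phases, helicity flip and $D^2k$, and we assume a common $t$-slope for the two polarizations. We work at $Q^2=7.4$ GeV², so that $q=12.3$, and at fixed $x_{\rm Bj}$. The inputs come from H1 [5], with statistical and systematic errors added in quadrature and treated as uncorrelated.

- Geometric means of three adjacent bins give $\sigma=363$, $77.0$ and $12.2$ nb at $Q^2=3.30$, $7.34$ and $16.5$ GeV². The outer values give $\sigma\propto(Q^2)^{-2.11\pm0.06}$. Half the logarithmic curvature of the three values is $0.20$, and we take $Dk=Dn_T=0.20\pm0.15$.
- The $t$-slope falls from $7.82$ to $5.86$ GeV⁻² between $Q^2=3.3$ and $17.4$ GeV². Passing to $t=0$ therefore adds $0.17\pm0.06$ to the power $2.11$.
- At small $|t|$ the cross-section grows as $W^{0.5\pm0.1}$. Passing from fixed $W$ to fixed $x_{\rm Bj}$ subtracts $0.25\pm0.05$.
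- The five measured values of $R$ are $1.36$, $1.92$, $3.65$, $3.60$ and $6.52$, at $Q^2=3.1$, $4.8$, $7.5$, $12.2$ and $23.1$ GeV². A weighted straight line in $\ln R$ against $\ln Q^2$ gives $R=2.8\pm0.2$ and $r=0.79\pm0.10$.

The forward cross-section thus falls with power $2.03\pm0.10$. Its longitudinal part falls with power $2.03-r/(1+R)=1.82$, so $n_L=1.41\pm0.05$. This gives $k=1.47$, $Y=0.160$ and $DY=-0.112$, and (15) reads

$$
2.10\left[\beta+1-n_T-\frac{n_T^2+n_T-0.20}{12.3}\right]=\frac{\nu\beta}{\beta+1}\,(1.60\,\beta+0.69). \tag{16}
$$

Solving for $n_T$ gives the predictions in Table 1.

| Wavefunction | $\beta$ | $\nu$ | $r$ |
|---|---|---|---|
| AdS/QCD, $m_f=0$ | 1/2 | 1 | $0.37\pm0.10$ |
| With the 't Hooft mode, $m_f$ neglected | 1 | 1 | $0.67\pm0.12$ |
| AdS/QCD, $m_f=140$ MeV (estimate) | 1.6 | 1.19 | $0.69\pm0.15$ |
| H1 measurement | | | $0.79\pm0.10$ |

*Table 1. The exponent $r=d\ln R/d\ln Q^2$ at $Q^2=7.4$ GeV². Errors on the predictions are propagated from $n_L$, $R$ and the curvature.*

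The $\beta=1$ wavefunction agrees with the data. The bare massless AdS/QCD wavefunction falls short by about three standard deviations, and no choice of dipole cross-section can change its prediction. Treating $\beta$ as free, with $\nu=1$, gives $\beta=1.25\pm0.35$.

We note three variations on this analysis.

- The H1 amplitude ratios at $|t|=0.08$ GeV² are less sensitive to helicity flip and to the $t$-slopes. They give $r=0.68\pm0.11$, which reduces the discrepancy for $\beta=1/2$ to a little over two standard deviations.
- Normalizing the $\beta=1$ wavefunction to unit probability gives $\nu=\sqrt5/2$ and $r=0.57$.
- Taking $\hat\sigma$ to depend on $W$ rather than $x_{\rm Bj}$ lowers every prediction by $0.2$ to $0.3$.

The third row of Table 1 is an estimate and does not follow rigorously from (6). We obtain it by matching to (11) at leading twist. Let $J_p=\int dx\,u^pe^{-a/u}$. For the wavefunction of [1] and $\hat\sigma\propto b^{2\gamma}$, (12) gives

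$$
\frac{A_T}{\ell}=0.449\,\frac{(1+\gamma)(J_{-1/2-\gamma}-2J_{1/2-\gamma})+aJ_{-3/2-\gamma}}{2J_{1/2-\gamma}+aJ_{-1/2-\gamma}} .
$$

Here $a=0.0324$, and the prefactor is $\kappa^2N_T/(M_\rho N_L)$ for the unit-probability normalization. The integrals follow from $J_{-1/2}=\pi\,{\rm erfc}(2\sqrt a)$, $J_{-1}=2e^{-2a}K_0(2a)$, $J_{p-1}=-\partial_aJ_p$ and $(2+4p)J_p=(p-4a)J_{p-1}+aJ_{p-2}$.

At $\gamma=0$, $1/2$ and $1$ the ratio is $1.19$, $2.12$ and $3.86$. Eq. (11) with $\beta=1.6$ and $\nu=1.19$ gives $1.19$, $2.10$ and $3.91$. This indicates that the quark mass in [1] supplies the end-point suppression that the data require. The test is not precise enough to separate that wavefunction from the one with the 't Hooft mode. It also says nothing about the absolute rate, which still needs $\hat\sigma$.

Finally, consider the static properties of the massless family with $\omega=1$. Unit normalization gives $N_L^2=8\kappa^2/[5\pi B(2\beta,2\beta)]$, where $B$ is the Euler beta function. The formulae of [1] for the electronic width and the second moment of the twist-2 Distribution Amplitude then give

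$$
\Gamma_{e^+e^-}=\frac{16\,\alpha_{\rm em}^2M_\rho}{5\pi}\,\frac{B(\beta+1,\beta+1)^2}{B(2\beta,2\beta)},\qquad
\langle(2x-1)^2\rangle=\frac{1}{2\beta+3}.
$$

For $\beta=1/2$ these are $6.5$ keV and $0.25$. For $\beta=1$ they are $7.01$ keV and $0.20$. The latter width agrees with the measured $7.04\pm0.06$ keV, whereas [1] and [7] obtain $6.66$ and $6.29$ keV. The latter moment lies one standard deviation below the lattice value $0.24\pm0.04$ [17] and two below the Sum Rule value $0.24\pm0.02$ [18], so for the moment the value $0.228$ of [1] does better.

## References

1. J. Forshaw and R. Sandapen, arXiv:1211.4729.
2. J. R. Forshaw and R. Sandapen, Phys. Rev. Lett. 109, 081601 (2012).
3. G. F. de Téramond and S. J. Brodsky, Phys. Rev. Lett. 102, 081601 (2009); S. J. Brodsky and G. F. de Téramond, arXiv:0802.0514.
4. ZEUS Collaboration, PMC Phys. A1, 6 (2007).
5. H1 Collaboration, JHEP 05, 032 (2010), Tables 14, 30, 33, 49 and 55.
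6. M. Ahmady, R. Sandapen and N. Sharma, Phys. Rev. D 94, 074018 (2016).
7. B. Gurjar, C. Mondal and S. Kaur, arXiv:2401.13514.
8. S. Puhan, arXiv:2609.39647.
9. R. Boussarie, L. Delle Rose, M. Fucilla, A. Papa, L. Szymanowski and S. Wallon, arXiv:2603.25363.
10. J. R. Forshaw and R. Sandapen, JHEP 10, 093 (2011).
11. A. D. Martin, M. G. Ryskin and T. Teubner, hep-ph/9609448.
12. D. Yu. Ivanov and R. Kirschner, hep-ph/9807324; see also E. V. Kuraev, N. N. Nikolaev and B. G. Zakharov, hep-ph/9809539.
13. C. Ewerz, A. von Manteuffel and O. Nachtmann, arXiv:0708.3455.
14. S. Munier, A. M. Staśto and A. H. Mueller, hep-ph/0102291.
15. *Invertibility of the dipole-cross section transform for asymptotically large massless dipole states*, arXiv:2612.30681.
16. P. Ball and V. M. Braun, Phys. Rev. D 54, 2182 (1996).
17. P. A. Boyle et al., PoS LATTICE2008, 165 (2008).
18. P. Ball, V. M. Braun and A. Lenz, JHEP 08, 090 (2007).
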